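\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={(\arabic*)}}

\newtheorem{tm}{Theorem}
\newtheorem{crl}[tm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[tm]{Definition}
\newtheorem{dfn}[prop]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ve}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\tri}{\triangle}
\newcommand{\trio}{\triangle^{\circ}}
\newcommand{\Xo}{X^{\circ}}
\newcommand{\Etop}{E^{\mathrm{top}}}
\newcommand{\MFl}{\operatorname{MF}^{\mathrm{loc}}}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Fuk}{Fuk}
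\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}

\title[Mirror symmetry over the Novikov ring]{Homological mirror symmetry over the Novikov ring for monotone toric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53D37, 53D40, 14J33}
\keywords{mirror symmetry, Fukaya category, normed matrix factorization, Novikov ring, family Floer cohomology, barcode}

\begin{document}

\begin{abstract}
For every monotone toric manifold $X$, we construct an $A_\infty$ functor from the monotone Fukaya category of $X$ to a local version of the category of normed matrix factorizations of Sela and Solomon. The local category contains theirs as a full normed subcategory. We prove that the functor is fully faithful and identifies the action filtration with the filtration by the norm. Thus, it is an embedding over the Novikov ring, before the Novikov variable is inverted. The coefficient ring is arbitrary.

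It follows that Floer barcodes and interleaving distances of monotone Lagrangians in general position are computed by their mirrors. Such a Lagrangian is determined as a subset of $X$ by its mirror, even if it is zero in the usual Fukaya category. When the real locus of $X$ is orientable and relatively spin, we show that its mirror is a Dirac factorization.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
How much of Lagrangian Floer theory can be seen on the mirror? The Floer complex of two Lagrangian submanifolds is defined over the Novikov ring, and the torsion of its cohomology records areas of holomorphic strips, counts of intersection points and bounds on displacement energy. Homological mirror symmetry is usually formulated after inverting the Novikov variable, which erases this information. For instance, in characteristic zero it does not distinguish $\R P^3\subset \C P^3$ from the empty set. Sela and Solomon~\cite{SS} proposed to recover the lost information by putting non-Archimedean norms on matrix factorizations. They expect the resulting category to be equivalent to a suitable Fukaya category of the toric manifold~\cite[Section 1.2.7]{SS}. We prove the full faithfulness part of this prediction for all monotone toric manifolds. In order to treat general monotone Lagrangians, we allow a normed matrix factorization to vary over the moment polytope.

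\subsection{Background and overview}
The mirror of a toric Fano manifold $X$ is a Laurent polynomial $W$, which counts the Maslov index two disks with boundary on a fiber of the moment map~\cite{CO}. Cho, Hong and Lau~\cite{CHL} used the Floer complex with one fiber to define a functor from the Fukaya category to matrix factorizations of $W$. Together with the generation theorem of Evans and Lekili~\cite{EL}, this gives homological mirror symmetry over a field. See also~\cite{AFOOO} for generation in a general setting. This approach cannot work over the Novikov ring, because a single fiber does not see what a Lagrangian does far from it.

The idea of using all fibers at once is due to Fukaya~\cite{Fu}. For Lagrangian torus fibrations without singular fibers, Abouzaid~\cite{Ab1,Ab2,Ab3} constructed the family Floer functor and proved it fully faithful over the Novikov field. Our functor is an adaptation of his to the moment map of $X$, whose fibers collapse over the boundary of the polytope and bound disks of arbitrarily small area.

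Fukaya categories with their action filtrations have been developed in~\cite{FOOO,BCS,BCZ}. Ambrosioni, Biran and Cornea~\cite{ABC} proved quantitative generation theorems for cotangent disk bundles, the two-sphere and the two-torus. Kuwagaki and Zhang~\cite{KZ} proved a mirror theorem over the Novikov ring in which the symplectic side is a category of microlocal sheaves and the toric variety is on the algebraic side. We are not aware of an earlier mirror theorem for a closed symplectic manifold that retains the action filtration for general Lagrangians.

Our proof uses no generation criterion. The morphism complex between the mirrors of $L$ and $L'$ is built from paths in the fibers of the moment map joining $L'$ to $L$. The valuation of a path is a function on the polytope whose differential is the displacement vector of the path. Modulo a small power of the Novikov variable, we show that only the critical points of these functions contribute to cohomology. This is a version of the microlocal Morse lemma~\cite{KS}, in the spirit of Tamarkin~\cite{Ta}. The interior critical points are the points of $L\cap L'$. There are no critical points on the boundary of a slightly shrunken polytope if $L\cap L'$ misses the toric divisor. Finally, since the statement survives limits in Hofer's metric, we may twist $L$ and $L'$ until every critical point is a local minimum. The only holomorphic curve that must then be counted is one small triangle at each intersection point.

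\subsection{Statement of results}
Fix a commutative ring $\kk$, for example $\Z$ or $\R$. Let
\[
\Lambda=\Big\{\sum_{i=0}^\infty a_iT^{\tau_i}\ \Big|\ a_i\in\kk,\ \tau_i\in\R,\ \lim_i\tau_i=\infty\Big\},
\]
and let $\nu$ denote the least exponent that occurs in an element of $\Lambda$. Write $\Lambda_0=\{\nu\ge0\}$ for the Novikov ring and $\Lambda_+=\{\nu>0\}$. All complexes are $\Z/2$-graded.

\subsubsection{Normed complexes}
As in~\cite{SS}, norms are written additively. A \textbf{normed complex} is a complex $C$ of $\Lambda$-modules that is complete and separated for a function $\nu:C\to\R\cup\{\infty\}$ satisfying
\[
\nu(x+y)\ge\min\{\nu(x),\nu(y)\},\qquad \nu(ax)\ge\nu(a)+\nu(x),\qquad \nu(dx)\ge\nu(x).
\]
Write $C_{>t}=\{\nu>t\}$, $C_{\ge t}=\{\nu\ge t\}$ and $C_0=C_{\ge0}/C_{>0}$. For a linear map $f$, let $\nu(f)=\inf_{x\ne0}(\nu(fx)-\nu(x))$, and similarly for multilinear maps.

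\begin{df}
Let $\ve\ge0$. A chain map $f:C\to C'$ of normed complexes is an \textbf{$\ve$-quasi-isomorphism} if $\nu(f)\ge-\ve$ and $T^{2\ve}$ annihilates the kernel and cokernel of the map $H^*(C_{>0})\to H^*(C'_{>0})$ induced by $T^\ve f$. If $\ve=0$, we call $f$ a \textbf{normed quasi-isomorphism}.
\end{df}

An $\ve$-quasi-isomorphism is a quasi-isomorphism, as one sees by inverting $T$. A normed quasi-isomorphism induces isomorphisms $H^*(C_{>t})\cong H^*(C'_{>t})$ for all $t\in\R$.

\subsubsection{Normed matrix factorizations}
Let $X$ be a closed monotone toric manifold of dimension $2n$, scaled so that $[\omega]=c_1(X)$. Its moment map $\mu$ can be taken to have image
\[
\tri=\{\zeta\in\R^n\mid \ell_i(\zeta)\ge0\ \ \forall i\},\qquad \ell_i(\zeta)=\langle v_i,\zeta\rangle+1,
\]
where $v_i\in\Z^n$ are the primitive inward normals of the facets. Write $X_\zeta=\mu^{-1}(\zeta)$.

Consider the group ring over $\kk$ of the affine functions $f:\R^n\to\R$ with slope in $\Z^n$, and write $T^f$ for its generators. Set $\nu_\zeta(T^f)=f(\zeta)$, and extend to sums by taking the minimum. Let $S$ be the completion for the norm $\min_{\zeta\in\tri}\nu_\zeta$. The superpotential is
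\[
W=\sum_i\sigma_iT^{\ell_i}\in S.
\]
The signs $\sigma_i$ are those of the Maslov index two disks on the fibers, and depend on a background class in $H^2(X;\Z/2)$ that we fix from now on.

Let $w\in\kk\cdot T$. An object of $\MF(W,w)$ is a free graded $S$-module $M$ with a finite basis $\{p\}$, an affine function $\zeta\mapsto\nu_\zeta(p)$ for each $p$, and an odd endomorphism $D$ such that $D^2=W-w$ and $\nu_\zeta(Dm)\ge\nu_\zeta(m)$ for all $\zeta\in\tri$. Here the basis is orthogonal for every $\nu_\zeta$. The norm of a homomorphism is the infimum over $\zeta$ of its operator norms. This is the category of~\cite{SS}, with $z_i=\sigma_iT^{\ell_i}$, with scalars extended to $\Lambda$ and with the grading reduced modulo two.

The mirror of a Lagrangian $L$ should have basis $L\cap X_\zeta$ at the point $\zeta$, and in general the size of this set depends on $\zeta$. In Definition~\ref{dfn:loc} we introduce a normed DG category $\MFl(W,w)$ of \textbf{local normed matrix factorizations} that allows for this. An object consists of a matrix factorization of finite rank at each point of a countable dense subset $A$ of the interior $\trio$, together with coherent homotopy equivalences between the factorizations at nearby points.

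\begin{tm}\label{tm:const}
Regarding a normed matrix factorization as a constant family defines a DG functor $\MF(W,w)\to\MFl(W,w)$ that is a normed quasi-isomorphism on all morphism complexes.
\end{tm}

\subsubsection{The Fukaya category}
A \textbf{brane} is a closed connected oriented monotone Lagrangian $L\subset X$ with a relative spin structure for the fixed background class and a rank one local system over $\kk$. Its Maslov index two disks define a number $w(L)\in\kk\cdot T$. We call $L$ \textbf{fiberwise finite} if $L\cap X_\zeta$ is finite for all $\zeta\in\trio$. This is a general position condition: by Lemma~\ref{lm:finite}, any brane satisfies it after a $C^\infty$-small Hamiltonian isotopy. Caustics are allowed, and nothing is assumed about how $L$ meets the toric divisor.

Let $\Fuk(X,w)$ be the monotone Fukaya category on an arbitrary countable set of fiberwise finite branes with $w(L)=w$. Its definition uses a Hamiltonian $H_{L,L'}$ for each pair of objects. It can be taken as small as we please, and can be taken to be zero if $L$ and $L'$ are transverse. The chords of $H_{L,L'}$ are declared to be an orthogonal basis of $CF(L,L')$ of norm zero. So, if $H_{L,L'}=0$, then $CF(L,L')_{\ge0}$ is the Floer complex over $\Lambda_0$, in which strips are weighted by their area.

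\subsubsection{Mirror symmetry}
Our main result is the following.

\begin{tm}\label{tm:main}
For a generic choice of $A$, there is a cohomologically unital and cohomologically fully faithful $A_\infty$ functor
\[
\Phi:\Fuk(X,w)\longrightarrow\MFl(W,w),\qquad L\mapsto M_L,
\]
with the following properties.
\begin{enumerate}
\item\label{it:exact} If $L$ and $L'$ are transverse and $H_{L,L'}=0$, then
\[
\Phi^1:CF(L,L')\longrightarrow\Hom(M_L,M_{L'})
\]
is a normed quasi-isomorphism.
\item\label{it:approx} For any pair $L,L'$ with $|H_{L,L'}|\le\ve$, the map $\Phi^1$ is a $C\ve$-quasi-isomorphism, where $C$ is a universal constant.
\item\label{it:higher} If all the Hamiltonians are bounded by $\ve$, then $\nu(\Phi^d)\ge-C_d\ve$, where $C_d$ depends only on $d$. On a sequence of pairwise transverse branes with zero Hamiltonians and no triple intersections, $\nu(\Phi^d)\ge0$.
\end{enumerate}
\end{tm}

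Part~\ref{it:exact} says that the mirror computes the whole persistence module of a pair of branes, and hence its barcode when $\kk$ is a field.

For objects $M,M'$ of a normed category, let $\dist(M,M')\in[0,\infty]$ be the infimum of the numbers $r\geq 0$ with the following property. There are closed even morphisms $f:M\to M'$ and $g:M'\to M$ of norm at least $-r$ such that $gf-\id$ and $fg-\id$ have primitives of norm at least $-2r$. For branes, we use the same definition in the limit where the Hamiltonians tend to zero. This is the interleaving distance, as in~\cite{BCZ}.

\begin{crl}\label{crl:dist}
For objects $L,L'$ of $\Fuk(X,w)$, we have $\dist(L,L')=\dist(M_L,M_{L'})$. If $\kk$ is a field and $\dist(M_L,M_{L'})=0$, then $L=L'$ as subsets of $X$.
\end{crl}

We do not determine the image of $\Phi$. We also do not compare the Calabi-Yau structures on the two sides, so the enumerative conjecture of~\cite{SS} is not addressed here.

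\subsubsection{The real locus}
Let $X^\R$ be the real locus of $X$. A \textbf{Dirac factorization} is an object $M_\tri$ of $\MF(W,w)$ of the following form. Its basis is indexed by the two-torsion points $p\in\R^n/\Z^n$, the slope of $\nu_\zeta(p)$ is congruent to $p$, and $D=\sum_ie_i$. The operator $e_i$ sends $p$ to $p+v_i/2$ times a sign and an element $T^f$, raises each $\nu_\zeta$ by exactly $\ell_i(\zeta)/2$, and satisfies
\begin{equation}\label{eq:cliff}
e_i^2=\sigma_iT^{\ell_i},\qquad
e_je_i=\begin{cases}-e_ie_j,& i\ne j,\ v_i+v_j\ne0,\\ \sigma_i\sigma_j\,e_ie_j,& v_i+v_j=0.\end{cases}
\end{equation}
These are the relations of the cyclic Clifford modules constructed in~\cite[Section 3.3.2]{SS}. For $\theta\in\R^n$, let $M_\tri(\theta)$ be obtained from $M_\tri$ by subtracting $\langle\theta,\zeta\rangle$ from $\nu_\zeta$, and let $X^\R_\theta$ be the translate of $X^\R$ by $\theta$ under the torus action.

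\begin{tm}\label{tm:real}
Suppose $X^\R$ is orientable and relatively spin, and equip it with the trivial local system. There is a Dirac factorization $M_\tri$ such that, for a suitable choice of the data defining $\Phi$, the mirror of $X^\R_\theta$ is $M_\tri(\theta)$.
\end{tm}

So, on the real locus and its translates, Theorems~\ref{tm:const} and~\ref{tm:main} give mirror symmetry with the category of Sela and Solomon itself.

\begin{crl}\label{crl:real}
If moreover $\kk$ is a field, there are isomorphisms of $\Z/2$-graded modules
\[
H^*(\End(M_\tri)_{\ge0})\cong HF^*(X^\R,X^\R;\Lambda_0),\qquad H^*(\End(M_\tri)_0)\cong H^*(X^\R;\kk),
\]
where endomorphisms are taken in $\MF(W,w)$.
\end{crl}

The second isomorphism is the form that~\cite[Conjecture 17]{SS} takes with our grading and coefficients.

\subsection{The example of projective space}
Let $X=\C P^n$ with $n\ge3$ odd, and let $\kk=\R$. A line has area $n+1$, and $w(\R P^n)=0$. In our normalization, the algebraic calculation of~\cite[Proposition 6.1]{SS} reads
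\[
H^*(\End(M_\tri)_{\ge0})\cong\Lambda_0/T^{(n+1)/2}\Lambda_0.
\]
Corollary~\ref{crl:real} explains the exponent as the area of half of a real line. For generic $\theta$, the Lagrangians $\R P^n$ and $\R P^n_\theta$ meet transversally at the $n+1$ fixed points of the torus. Their Floer complex has the same barcode as $\Hom(M_\tri,M_\tri(\theta))$. Thus, the action of the torus on $X$ is mirror to tilting the norms by a linear function. After inverting $T$, all these objects are zero. Before inverting $T$, Corollary~\ref{crl:dist} shows that distinct translates have mirrors at positive distance.

\subsection{Outline}
Section~\ref{sec:back} collects algebraic lemmas, conventions for Floer theory and general position statements. In Section~\ref{sec:loc} we define $\MFl(W,w)$ and prove Theorem~\ref{tm:const}. The functor $\Phi$ is constructed in Section~\ref{sec:functor}. Section~\ref{sec:ff} contains the Morse-theoretic argument and the proofs of Theorem~\ref{tm:main} and Corollary~\ref{crl:dist}. Section~\ref{sec:real} treats the real locus.

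\subsection{Notations}
We identify $\Xo=\mu^{-1}(\trio)$ with $\trio\times\R^n/\Z^n$ by action-angle coordinates $(\zeta,\theta)$, so that $\omega=\sum d\zeta_j\wedge d\theta_j$ and conjugation is $\theta\mapsto-\theta$. The coordinates of $y\in\Xo$ are written $(\zeta_y,\theta_y)$, and distances are Euclidean in these coordinates. The toric complex structure is $J_0$. For $\eta>0$, let $\tri_\eta=\{\ell_i\ge\eta\ \forall i\}$.

The \textbf{length} of a tuple $\ba=(a_0,\dots,a_k)$ of points of $\trio$ is $|\ba|=\sum_j|a_j-a_{j-1}|$. For a complex of sheaves $\mQ$ and a compact set $P$, we write $\Gamma(P;\mQ)$ for the sections of the restriction of $\mQ$ to $P$, and $H^*(P;\mQ)$ for the cohomology of this complex of sections.

\section{Background}\label{sec:back}

\subsection{Complete complexes}
Call a complex $Q$ of $\Lambda_0$-modules \textbf{admissible} if $T$ acts injectively and $Q=\varprojlim_\lambda Q/T^\lambda Q$.

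\begin{lm}\label{lm:window}
Let $Q$ be admissible and let $0<\ve<\lambda$.
\begin{enumerate}
\item If $T^\ve$ annihilates $H^*(Q/T^\lambda Q)$, then it annihilates $H^*(Q)$.
\item If $T^\ve$ annihilates $H^*(Q)$, then $T^{2\ve}$ annihilates $H^*(Q/T^\lambda Q)$.
\end{enumerate}
\end{lm}
\begin{proof}
Given a cocycle $q_0$, we inductively write $T^\ve q_j=db_j+T^\lambda q_{j+1}$, where $q_{j+1}$ is a cocycle because $T$ is injective. Then $T^\ve q_0=d\sum_jT^{j(\lambda-\ve)}b_j$. The second claim follows from the long exact sequence of multiplication by $T^\lambda$.
\end{proof}

\begin{lm}\label{lm:limit}
A map that is an $\ve$-quasi-isomorphism for all $\ve>0$ is a normed quasi-isomorphism.
\end{lm}
\begin{proof}
Such a map $f:C\to C'$ has $\nu(f)\ge0$, and every positive power of $T$ annihilates the cohomology of the cone of $C_{>0}\to C'_{>0}$. But every cocycle of this cone is a positive power of $T$ times another cocycle of the cone.
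\end{proof}

\subsection{Nested covers}
The following is a quantitative form of a classical argument in sheaf theory; compare~\cite[Section II.17]{Br}. For a compact set $P\subset\R^n$, let $P(y,\rho)$ be the intersection of $P$ with the closed ball of radius $\rho$ about $y$. Let $N=N(n)$ bound the number of points of an $r$-separated set in a closed ball of radius $r$.

\begin{lm}\label{lm:cover}
Let $\mQ$ be a complex of soft sheaves of $\Lambda_0$-modules on $P$, and let $r,\ve>0$. Suppose that $T^\ve$ times the restriction map
\[
H^*(P(y,2\rho);\mQ)\longrightarrow H^*(P(y,\rho);\mQ)
\]
vanishes for all $y\in P$ and $r\le\rho\le4^Nr$. Then $T^{N\ve}$ annihilates $H^*(P;\mQ)$.
\end{lm}
\begin{proof}
Let $Y\subset P$ be a maximal $r$-separated set, and order it. The sets $P(y,r)$ for $y\in Y$ cover $P$, and the nerve has dimension less than $N$. Since $\mQ$ is soft, the \v Cech double complex of this closed cover computes $H^*(P;\mQ)$. Let $\check\partial$ be the \v Cech differential, let $y_\alpha$ be the first vertex of a simplex $\alpha$, and set $\rho_j=4^{N-j}r$.

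Let $b^{-1}\in\Gamma(P;\mQ)$ be a cocycle. For $j=0,\dots,N-1$, we construct sections $b^j_\alpha$ over $P(y_\alpha,\rho_j)$, indexed by the $j$-simplices, such that $db^j=T^\ve\check\partial b^{j-1}$. The vertices of a simplex are within $2r$ of each other and $\rho_{j-1}-2r\ge2\rho_j$. So $(\check\partial b^{j-1})_\alpha$ is defined on $P(y_\alpha,2\rho_j)$. It is a cocycle because $\check\partial^2=0$, and the hypothesis provides $b^j_\alpha$. Restrict all the $b^j$ to the cover of radius $r$. There are no $N$-simplices, so $\sum_j\pm T^{(N-1-j)\ve}b^j$ is a primitive of $T^{N\ve}b^{-1}$ in the double complex.
\end{proof}

\subsection{Floer complexes}\label{ssec:floer}
We use the Fredholm theory, transversality, compactness, gluing and orientation theory of holomorphic polygons as in~\cite{Oh,Se,Sh} and~\cite[Chapter 8]{FOOO}, including the case of moving boundary conditions~\cite{Ab2}. No virtual techniques are needed.

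A perturbation datum on a punctured disk consists of a domain dependent compatible almost complex structure $J$ and a Hamiltonian-valued one-form $K$. A solution $u$ of $(du-X_K)^{0,1}=0$ has a geometric energy $E(u)\ge0$ and a topological energy $\Etop(u)$, which differ by the integral of the curvature of $K$. If $K=0$, both equal the area of $u$. The operations $\mathfrak m_d$ count solutions with weight $T^{\Etop(u)}$.

We always take $K$ to be obtained by cutting off the forms $H_{L,L'}dt$ on the thin parts of the domain, up to a perturbation as small as we please when there are at least two inputs. So, if the Hamiltonians are bounded by $\ve$ and there are $d$ inputs, then
\begin{equation}\label{eq:curv}
|E(u)-\Etop(u)|\le C_d\,\ve.
\end{equation}
For pairwise transverse branes with zero Hamiltonians and no triple intersections, we take $K=0$.

Estimate~\eqref{eq:curv} gives the following standard facts; see~\cite[Section 8]{Se} and~\cite{BCS}. The unit cocycle $e_L\in CF(L,L)$ acts as the identity up to homotopy. If $L_1$ is the image of $L$ under the flow of a Hamiltonian bounded by $\ve$, there are continuation cocycles in $CF(L,L_1)$ and $CF(L_1,L)$ whose products are cohomologous to the units. All of these cocycles, primitives and homotopies have norm at least $-C\ve$ for a universal constant $C$.

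We also use the theorem of Cho and Oh~\cite{CO}. For $\zeta\in\trio$, nonconstant $J_0$-holomorphic disks with boundary on $X_\zeta$ are regular and have Maslov index at least two. Through each point of $X_\zeta$ there passes exactly one disk of index two for each facet. It has area $\ell_i(\zeta)$ and is the closure of half of an orbit of the subgroup $\C^*$ generated by $v_i$.

\subsection{General position}

\begin{lm}\label{lm:finite}
A generic $C^\infty$-small Hamiltonian perturbation of a closed Lagrangian $L\subset X$ is fiberwise finite.
\end{lm}
\begin{proof}
Near a point of $L\cap\Xo$, replace $\theta$ by $\theta-B\zeta$ for a suitable symmetric matrix $B$. Then $L$ has the form $\{\zeta=dG(\theta)\}$, and $L\cap X_\zeta$ is the critical set of $G-\langle\zeta,\cdot\rangle$. Hamiltonian perturbations realize all small compactly supported perturbations of $G$. Critical points with infinite Milnor number occur in infinite codimension in the space of jets~\cite{To}. By Thom's transversality theorem, for generic $G$ they do not occur for any $\zeta$. Critical points with finite Milnor number are isolated. The lemma follows by exhausting $L\cap\Xo$ with compact sets.
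\end{proof}

\begin{dfn}
A pair $(L,L')$ of transverse fiberwise finite branes is \textbf{standard} if $L\cap L'\subset\Xo$, the map $\mu$ is injective on $L\cap L'$, and near each $x\in L\cap L'$,
\[
L=\{\theta-\theta_x=\zeta-\zeta_x\},\qquad L'=\{\theta-\theta_x=-(\zeta-\zeta_x)\}.
\]
\end{dfn}

\begin{lm}\label{lm:standard}
Let $L,L'$ be branes, let $A\subset\trio$ be countable and let $\ve>0$. There is a standard pair $(L_1,L_1')$, obtained from $L$ and $L'$ by flows of Hamiltonians bounded by $\ve$, such that $L_1$ and $L_1'$ are transverse to $X_a$ for all $a\in A$, and $\mu(L_1\cap L_1')\cap A=\emptyset$.
\end{lm}
\begin{proof}
By small perturbations, make $L$ and $L'$ transverse, with intersection points lying over distinct points of $\trio\setminus A$. Any two germs of transverse Lagrangian pairs are symplectomorphic. So, at each intersection point $x$ there is a germ of a symplectomorphism fixing $x$ that brings the pair to the required form. Such a germ is connected to its linear part by rescaling, and the linear symplectic group is connected. Hence the germ is the time one map of a Hamiltonian vanishing to second order at $x$. Cut this Hamiltonian off outside a small ball. The result is as $C^0$-small as we please, and its flow has the same germ at $x$. Applying this flow to both $L$ and $L'$ creates no new intersections. Finally, perturb the two Lagrangians away from their intersection points, to make them fiberwise finite and transverse to the fibers over $A$.
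\end{proof}

\section{Local normed matrix factorizations}\label{sec:loc}
The definition of $\MFl(W,w)$ combines the norms of~\cite{SS} with the twisting cochains of O'Brian, Toledo and Tong~\cite{OTT}. We use Alexander-Spanier cochains in place of \v Cech cochains. The reason is that family Floer theory respects norms only up to an error comparable to the mesh of a cover, and this error disappears on passing to germs.

\subsection{Cochains}
A \textbf{weighted set} is a finite graded set $B$ with a map $p\mapsto\theta_p\in\R^n/\Z^n$. A \textbf{monomial} from $q\in B$ to $p\in B'$ is a symbol $T^f_{pq}$, where $f$ is an affine function with slope in $\theta_q-\theta_p+\Z^n$. We call $f$ its \textbf{weight}. Let $\hom(B,B')$ be the free $\kk$-module on the monomials. They compose like matrix units, with $T^f_{rp}T^g_{pq}=T^{f+g}_{rq}$.

The basis of an object of $\MF(W,w)$ is a weighted set, with $-\theta_p$ the slope of $\nu_\zeta(p)$. The homomorphism $q\mapsto T^gp$ is the monomial of weight $g(\zeta)+\nu_\zeta(p)-\nu_\zeta(q)$. The morphism space in $\MF(W,w)$ is the completion of $\hom(B,B')$ for the norm in which the monomials are orthogonal and $\nu(T^f_{pq})=\min_\tri f$. Compare~\cite[Section 3.2]{SS}.

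Fix a countable dense set $A\subset\trio$. A \textbf{family} $M$ assigns a weighted set $M_a$ to each $a\in A$. Let $M,M'$ be families and let $U\subset\trio$ be open. A $k$-cochain on $U$ is a function
\[
(A\cap U)^{k+1}\ni(a_0,\dots,a_k)\longmapsto\varphi(a_0,\dots,a_k)\in\hom(M_{a_k},M'_{a_0})
\]
such that the weights of all the monomials that occur have uniformly bounded slopes and are uniformly bounded below on $U$. Let $\mC^k$ be the associated sheaf and let $\mC=\mC(M,M')$ be the direct sum of the sheaves $\mC^k$. So, a section of $\mC$ has locally bounded degree $k$. If the values of a $k$-cochain $\varphi$ have parity $i$, set $|\varphi|=k+i$. For an $l$-cochain $\psi$, define
\begin{align*}
(\varphi\psi)(a_0,\dots,a_{k+l})&=(-1)^{il}\varphi(a_0,\dots,a_k)\,\psi(a_k,\dots,a_{k+l}),\\
(\delta\varphi)(a_0,\dots,a_{k+1})&=\sum_{j=1}^k(-1)^j\varphi(a_0,\dots,\widehat{a_j},\dots,a_{k+1}).
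\end{align*}
The product is associative and $\delta$ is a derivation of square zero. Note that $\delta$ omits only the inner vertices.

For a germ $\varphi$ at $\zeta$, let
\[
\nu_\zeta(\varphi)=\sup_{U\ni\zeta}\ \inf\{f(\zeta)\mid f\text{ is the weight of a monomial occurring in }\varphi|_U\}.
\]
Since slopes are bounded, $\nu_\zeta(\varphi)$ is lower semicontinuous in $\zeta$. Also,
\[
\nu_\zeta(\varphi\psi)\ge\nu_\zeta(\varphi)+\nu_\zeta(\psi),\qquad\nu_\zeta(\delta\varphi)\ge\nu_\zeta(\varphi).
\]
Let $F^t\mC\subset\mC$ be the subsheaf of germs with $\nu_\zeta>t$, and for $\lambda>0$ let
\[
\mQ^\lambda=F^0\mC/F^\lambda\mC.
\]
Cochains can be multiplied by arbitrary $\Z$-valued functions of $a_0$. Therefore, all these sheaves are soft.

\subsection{The category}
For a global section $\varphi$ of $\mC(M,M')$, let $\nu(\varphi)=\inf_{\zeta\in\trio}\nu_\zeta(\varphi)$. Let $\Hom(M,M')$ be the separated completion of $\{\varphi\mid\nu(\varphi)>-\infty\}$. It is a $\Lambda$-module, and the product and $\delta$ extend to it. A cochain $D$ is \textbf{normalized} if $D(a,a)=\id$, and $D(a_0,\dots,a_k)=0$ whenever $k\ge2$ and two consecutive vertices coincide.

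\begin{dfn}\label{dfn:loc}
An object of $\MFl(W,w)$ is a family $M$ with an odd element $D\in\Hom(M,M)$ that is a limit of normalized cochains and satisfies
\begin{equation}\label{eq:mc}
\nu(D)\ge0,\qquad\delta D+D^2=(W-w)\cdot\id.
\end{equation}
The morphism complex is $\Hom(M,M')$ with the differential
\[
d\varphi=\delta\varphi+D'\varphi-(-1)^{|\varphi|}\varphi D.
\]
\end{dfn}

Thus, $D(a)$ is a factorization of $W-w$, the map $D(a,b)$ is a homotopy equivalence with inverse $D(b,a)$, and the other components are higher homotopies. An object of $\MF(W,w)$ gives a \textbf{constant} object, for which $D(a)$ is the given endomorphism, $D(a,b)=\id$, and the other components vanish. Between constant objects, $d$ is the sum of the usual Alexander-Spanier coboundary and, up to sign, the differential of $\MF(W,w)$. So, constant $0$-cochains define the functor of Theorem~\ref{tm:const}.

Approximating $D$ and $D'$ by global sections up to errors of norm at least $\lambda$, we see that $d$ makes $\mQ^\lambda$ a complex of sheaves. For $P$ equal to $\trio$ or to a compact subset, define
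\[
\mathbf B(P)=\varprojlim_\lambda\Gamma(P;\mQ^\lambda).
\]
By softness, $\mathbf B(P)$ is the $T$-adic completion of $\Gamma(P;F^0\mC)$. So, it is admissible, $\mathbf B(P)/T^\lambda\mathbf B(P)=\Gamma(P;\mQ^\lambda)$, and
\begin{equation}\label{eq:sandwich}
\Hom(M,M')_{>0}\subset\mathbf B(\trio)\subset\Hom(M,M')_{\ge0}.
\end{equation}

\begin{lm}\label{lm:criterion}
Let $f:C\to\Hom(M,M')$ be a chain map of normed complexes with $\nu(f)\ge0$. Let $Q_\eta$ be the cone of the induced map $C_{>0}\to\mathbf B(\tri_\eta)$. Suppose that for every $\ve>0$, the element $T^\ve$ annihilates $H^*(Q_\eta)$ for all sufficiently small $\eta$. Then $f$ is a normed quasi-isomorphism.
\end{lm}
\begin{proof}
Let $Q$ be the cone of $C_{>0}\to\mathbf B(\trio)$. We have $Q/TQ=\varprojlim_\eta Q_\eta/TQ_\eta$, and the transition maps are surjective by softness. By Lemma~\ref{lm:window} and the Milnor exact sequence, $T^{4\ve}$ annihilates $H^*(Q/TQ)$ for all small $\ve$. By Lemma~\ref{lm:window} again, every positive power of $T$ annihilates $H^*(Q)$. A cocycle $q$ of the cone of $C_{>0}\to\Hom(M,M')_{>0}$ has the form $T^{2\ve}q'$ with $q'\in Q$ and $\ve>0$. Writing $T^\ve q'=db$, we get $q=d(T^\ve b)$, and $\nu(T^\ve b)>0$ by~\eqref{eq:sandwich}.
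\end{proof}

\subsection{Constant objects}
We compute cohomology with constant coefficients in a generality that will be useful again in Section~\ref{sec:ff}. Let $G$ be a free $\kk$-module, with a convex function $g_m$ on $\R^n$ attached to each basis element $m$. Define $\mC(G)$ and $F^t\mC(G)$ as above, using $G$-valued cochains and the functions $g_m$ as weights. The bound on slopes becomes a uniform local Lipschitz bound.

\begin{lm}\label{lm:constant}
Let $P\subset\trio$ be compact and convex. The Alexander-Spanier complex $\Gamma(P;F^t\mC(G))$ has cohomology only in degree zero, where it consists of the constant cochains spanned by the elements $m$ with $\min_Pg_m>t$.
\end{lm}
\begin{proof}
A germ of $F^t\mC(G)$ at $\zeta$ is represented on a neighborhood $U$ by a cochain $\varphi$ that involves only uniformly Lipschitz weights with $g_m(\zeta)\ge t'$, for some $t'>t$. For $b\in A\cap U$, the cochain $\varphi(b,\cdot)$ has the same property. It is a primitive of $\varphi$ if $\varphi$ is closed and has positive degree. Hence $F^t\mC(G)$ is a soft resolution of $\bigoplus_m\kk_{\{g_m>t\}}$. Cohomology on a compact space commutes with direct sums, and the cohomology of $\kk_{\{g>t\}}$ on $P$ is $H^*(P,P\cap\{g\le t\};\kk)$. The set $P\cap\{g\le t\}$ is convex. So, this group vanishes unless that set is empty, in which case it is $\kk$.
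\end{proof}

Sections over $P$ have bounded degree. So, if $G$ carries a differential that respects the weights over $P$, then the inclusion of the constant cochains remains a quasi-isomorphism for the total differential. The same holds for the quotients $F^0/F^\lambda$.

\begin{proof}[Proof of Theorem~\ref{tm:const}]
Let $C$ be a morphism complex of $\MF(W,w)$. On the closed polytope $\tri$, consider the complex of sheaves
\[
\mE=\bigoplus_{T^f_{pq}}\kk_{\{f>0\}}/\kk_{\{f>1\}}
\]
with the differential of $C$. By the proof of Lemma~\ref{lm:constant}, its terms are acyclic on compact convex sets, $\Gamma(\tri;\mE)=C_{>0}/TC_{>0}$, and $\Gamma(\tri_\eta;\mE)\to\Gamma(\tri_\eta;\mQ^1)$ is a quasi-isomorphism. So, in the notation of Lemma~\ref{lm:criterion}, $H^*(Q_\eta/TQ_\eta)$ is up to a shift the compactly supported hypercohomology of $\mE$ on $\tri\setminus\tri_\eta$.

We claim that for small $\eta$, the element $T^\eta$ annihilates the cohomology of the stalk of $\mE$ at any $\zeta\in\tri\setminus\tri_\eta$. Let $I=\{j\mid\ell_j(\zeta)<\eta\}$ and choose $i\in I$. The facets in $I$ have a common point because $\eta$ is small. By the Delzant condition, there is a homomorphism $\xi:\Z^n\to\Z$ with $\xi(v_i)=1$ and $\xi(v_j)=0$ for the other $j\in I$. Let $\partial_\xi$ be the derivation of $S$ that multiplies $T^f$ by the value of $\xi$ on the slope of $f$. Differentiating the matrix equation $D^2=W-w$ shows that $\partial_\xi D$ gives a null-homotopy of multiplication by $\partial_\xi W$. It has nonnegative norm. Moreover,
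\[
\partial_\xi W=\sigma_iT^{\ell_i}\Big(1+\sum_{j\notin I}\sigma_i\sigma_j\,\xi(v_j)\,T^{\ell_j-\ell_i}\Big).
\]
The sum has positive valuation at $\zeta$, so it acts nilpotently on the stalk. Also $T^{\eta-\ell_i}$ acts on the stalk, because $\eta>\ell_i(\zeta)$. The claim follows.

The space $\tri\setminus\tri_\eta$ has cohomological dimension $n$. By the hypercohomology spectral sequence, $T^{(n+1)\eta}$ annihilates $H^*(Q_\eta/TQ_\eta)$. By Lemma~\ref{lm:window} it annihilates $H^*(Q_\eta)$, and Lemma~\ref{lm:criterion} completes the proof.
\end{proof}

\subsection{Local triviality}\label{ssec:trivial}
Let $V\subset\trio$ be open and let $r_0>0$. Suppose that $D$ is an odd normalized cochain for a family $M$, with bounded degrees and slopes, which is defined and satisfies $\delta D+D^2=0$ on all tuples in $V$ of length at most $r_0$. For $b\in A\cap V$, regard $(M_b,D(b))$ as a constant family. On the set of points of $V$ at distance less than $r_0/2$ from $b$, define germs of cochains $\psi:M\to M_b$, $\psi':M_b\to M$ and $\chi:M\to M$ by
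\begin{gather*}
\psi(a_0,\dots,a_k)=D(b,a_0,\dots,a_k),\qquad\psi'(a_0,\dots,a_k)=(-1)^kD(a_0,\dots,a_k,b),\\
\chi(a_0,\dots,a_k)=\sum_{j=0}^kD(a_0,\dots,a_j,b,a_j,\dots,a_k).
\end{gather*}

\begin{lm}\label{lm:trivial}
We have $d\psi=0$, $d\psi'=0$ and $d\chi=\id-\psi'\psi$.
\end{lm}
\begin{proof}
Up to an overall sign, the first two identities are the equation $\delta D+D^2=0$ on the tuples $(b,a_0,\dots,a_k)$ and $(a_0,\dots,a_k,b)$. For the third, sum this equation over the tuples $(a_0,\dots,a_j,b,a_j,\dots,a_k)$. The term that omits the first $a_j$ in the $j$th tuple cancels the term that omits the second $a_{j-1}$ in the preceding one. By normalization, the terms that omit $b$ vanish for $k>0$ and give $-\id$ for $k=0$. The other omissions give $\delta\chi$. The products that split at $b$ give $\psi'\psi$, and the other products give $D\chi+\chi D$.
\end{proof}

\section{The mirror functor}\label{sec:functor}
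In this section we construct $\Phi$ and prove part~\ref{it:higher} of Theorem~\ref{tm:main}. The moduli spaces are those of family Floer theory~\cite{Ab1,Ab2}. Our task is to control the norms.

By Sard's theorem, we can choose $A$ so that every object $L$ is transverse to $X_a$ for all $a\in A$, and no constant chord of any $H_{L,L'}$ lies over a point of $A$. This is what generic means in Theorem~\ref{tm:main}. Define the family $M_L$ by
\[
(M_L)_a=L\cap X_a,
\]
graded by the sign of the intersection, with $\theta_p$ the angle coordinate of $p$. The tangent bundle along the fibers of $\Xo$ is trivial, and the background class vanishes on $\Xo$. We fix an orientation and a relative spin structure on this bundle, and trivialize the orientation line and the local system at each generator.

\subsection{Moduli spaces}
Fix a smooth function $\beta:\R\to[0,1]$ that equals $0$ on $(-\infty,0]$, equals $1$ on $[1,\infty)$, and has positive derivative in between. For a tuple $\ba=(a_0,\dots,a_k)$ in $A$ and real numbers $s_1\le\dots\le s_k$, let
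\[
\zeta(s)=a_0+\sum_{j=1}^k\beta(s-s_j)(a_j-a_{j-1}).
\]
This path stays in the convex hull of $\ba$. When $s_j=s_{j+1}$, it is the path for the tuple with $a_j$ omitted.

Let $L_0,\dots,L_d$ be objects. We consider maps $u$ from the strip $\R\times[0,1]$, with coordinates $(s,t)$ and with $d$ punctures on $\R\times\{1\}$, such that
\[
(du-X_K)^{0,1}=0,\qquad u(s,0)\in X_{\zeta(s)}.
\]
The components of the upper boundary are mapped to $L_0,\dots,L_d$, from right to left. The map converges to chords $x_1,\dots,x_d$ at the punctures, to an input $q\in L_0\cap X_{a_k}$ as $s\to\infty$, and to an output $p\in L_d\cap X_{a_0}$ as $s\to-\infty$. The punctures and the numbers $s_j$ are allowed to vary, and we divide by translations. So, the expected dimension is $\ind(u)+d+k-1$. We call $u$ \textbf{rigid} if this number is zero.

We choose the perturbation data in two steps. Throughout, $J=J_0$ along $t=0$.

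First let $k=0$. For $d=0$, take $K=0$ and a translation invariant $J$. For $d\ge1$, take data consistent with these and with the data of $\Fuk(X,w)$, where $K$ is as in Section~\ref{ssec:floer} and is supported within distance $1/4$ of the punctures. If $d=1$, a solution with $du=X_K$ would be a constant chord over a point of $A$, so transversality is achieved by varying $J$ alone. The same holds for sequences with $K=0$. Since $A$ is countable, we can take data that are independent of $a_0$ and regular for every $a_0\in A$.

For $k\ge1$, begin with the data for $k=0$. Inductively in $d+k$, perturb $J$ in the regions $[s_j,s_j+1]\times(0,1/2)$ for which $a_{j-1}\ne a_j$, subject to the following conditions.
\begin{enumerate}
\item The data are consistent with breaking of the domain.
\item On the face $s_j=s_{j+1}$, they are the data for the tuple with $a_j$ omitted.
\item If $a_{j-1}=a_j$, they are pulled back from the tuple with one copy removed, by forgetting $s_j$.
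\item The perturbations are smaller in $C^3$ than a fixed small constant independent of $\ba$.
\end{enumerate}
The unperturbed data satisfy these conditions, and the allowed perturbations form a convex set in a chart, so they extend from the boundary of each parameter space to its interior. If consecutive vertices are distinct and $s_1<\dots<s_k$, then $\zeta(s)$ is not constant. Hence $u$ is not constant where we perturb, and a generic perturbation is regular. The pulled back problems are then regular as well.

\subsection{Weights}
For a solution $u$, write $u(s,0)=(\zeta(s),\theta(s))$. Define the \textbf{weight} of $u$ to be the affine function
\[
f_u(\zeta)=\Etop(u)+\int_{-\infty}^\infty\langle\zeta-\zeta(s),\theta'(s)\rangle\,ds.
\]
Its slope lies in $\theta_q-\theta_p+\Z^n$, so $T^{f_u}_{pq}$ is a monomial. For fixed $\zeta$, the form $\langle\mu-\zeta,d\theta\rangle$ is a primitive of $\omega$ on $\Xo$. By Stokes' theorem, $f_u$ is invariant under homotopies that keep the lower boundary in $\Xo$. It is additive under gluing. The same formula assigns the weight $\ell_i$ to the $i$th disk of Cho and Oh. Set
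\[
\gamma_0(u)=\int\theta'(s)\,ds,\qquad\gamma_j(u)=\int\beta(s-s_j)\,\theta'(s)\,ds,\quad1\le j\le k.
\]
From the formula for $\zeta(s)$, we get
\begin{equation}\label{eq:weight}
|f_u(\zeta)-\Etop(u)|\le\big(|\zeta-a_0|+|\ba|\big)\max_j|\gamma_j(u)|.
\end{equation}

The first estimate below plays the role of Fukaya's convergence argument in~\cite{Ab1}.

\begin{lm}\label{lm:bounds}
Fix $L_0,\dots,L_d$ and $\zeta_0\in\trio$. There are a convex neighborhood $V$ of $\zeta_0$, a point $\zeta_*\in\R^n$ and a constant $C$ such that every solution for a tuple in $V$ satisfies
\[
\max_j|\gamma_j(u)|\le C(1+E(u)),\qquad|\ind(u)-2f_u(\zeta_*)|\le C.
\]
\end{lm}
\begin{proof}
The set $X_{\zeta_0}\cap\bigcup_iL_i$ is finite. Choose a smooth map $G:X\to\R^n$ with $dG=d\theta$ near this set. Choose a bump function $\phi$ on $\trio$, equal to one on a convex neighborhood $V$ of $\zeta_0$, with support so small that the form
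\[
\alpha=(\phi\circ\mu)(d\theta-dG)
\]
vanishes on all the $L_i$. Let $B(s)$ be $1$ or $\beta(s-s_j)$. Integration by parts shows that $\int B\,\theta'ds$ differs from $\int_{t=0}B\,u^*\alpha$ by at most $2\sup|G|$. Let $\widetilde B$ be the product of $B$ with a function on the strip that vanishes within distance $1/4$ of the punctures and equals one beyond distance $1/2$. We can arrange that $\|d\widetilde B\|_{L^2}$ is bounded in terms of $d$. Since $K=0$ on the support of $\widetilde B$, Stokes' theorem gives
\[
\Big|\int_{t=0}B\,u^*\alpha\Big|=\Big|\int\widetilde B\,u^*d\alpha+d\widetilde B\wedge u^*\alpha\Big|\le C\big(E(u)+E(u)^{1/2}\big).
\]
This proves the first estimate.

For the second, choose a unitary connection on $(\det TX)^{\otimes2}$ with Chern form $2\omega$. A Lagrangian subbundle of $TX$ determines a unit section, whose normalized connection form is a primitive of $2\omega$. Up to bounded contributions from the ends, $\ind(u)$ is $2\int u^*\omega$ minus the integral of these forms over the boundary. On $L_i$ the form is exact, because $L_i$ is monotone and $X$ is simply connected. For the tangent bundle along the fibers of $\Xo$, it equals $2\langle\mu-\zeta_*,d\theta\rangle$ plus an exact form for some $\zeta_*$, because the forms $d\theta_j$ span $H^1(\Xo;\R)$. The exact forms contribute a bounded amount, and so does the difference between $\int u^*\omega$ and $\Etop(u)$.
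\end{proof}

\subsection{Construction of the functor}
For $R>0$ and a sufficiently short tuple $\ba$, define
\begin{equation}\label{eq:phi}
\Phi^d_R(x_d,\dots,x_1)(\ba)=\sum_{\substack{u\text{ rigid}\\ f_u(a_0)\le R}}\pm\operatorname{hol}(u)\,T^{f_u}_{pq},
\end{equation}
where $\operatorname{hol}(u)\in\kk^\times$ is the holonomy along the upper boundary.

\begin{lm}\label{lm:converge}
Formula~\eqref{eq:phi} defines a global section of $\mC(M_{L_0},M_{L_d})$. As $R\to\infty$, it converges to an element $\Phi^d(x_d,\dots,x_1)$ of $\Hom(M_{L_0},M_{L_d})$. This element has norm at least $-C_d\ve$ if the Hamiltonians are bounded by $\ve$, and has nonnegative norm if $K=0$.
\end{lm}
\begin{proof}
Take $V$ and $C$ as in Lemma~\ref{lm:bounds}, and consider tuples in $V$ of length at most $1/(2C)$. By~\eqref{eq:curv} and~\eqref{eq:weight}, the condition $f_u(a_0)\le R$ bounds $E(u)$ uniformly. So, the sum is finite by Gromov compactness, bubbling being excluded by dimension. The slopes and values of the weights are uniformly bounded. Hence so is $\ind(u)=1-d-k$, and only finitely many $k$ contribute over $V$. Thus, we obtain a section of $\mC$. For $R'>R$, the difference $\Phi^d_{R'}-\Phi^d_R$ has norm at least $R$, which gives convergence. Finally, as the tuple shrinks to a point $\zeta$, the right side of~\eqref{eq:weight} tends to zero uniformly. So, $\nu_\zeta(\Phi_R^d)$ is bounded below by the infimum of $\Etop(u)$, and we apply~\eqref{eq:curv}.
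\end{proof}

Write $D_L$ for the element obtained when $d=0$.

\begin{prop}\label{prop:functor}
The pair $(M_L,D_L)$ is an object of $\MFl(W,w)$, and the maps $\Phi^d$ for $d\ge1$ form an $A_\infty$ functor.
\end{prop}
\begin{proof}
If $a_{j-1}=a_j$, the equation does not depend on $s_j$. So there are no rigid solutions, except for the constant strips when $d=0$ and $k=1$. Hence the cochains that approximate $D_L$ are normalized.

Consider a one-dimensional moduli space with a fixed weight, for a sufficiently short tuple. Its energy is bounded, as in Lemma~\ref{lm:converge}. Any sphere or disk bubble lowers the expected dimension by at least two. For spheres and for disks on $L_i$ this follows from monotonicity and orientability, and for disks on a fiber it is the theorem of Cho and Oh. So, by regularity, bubbling occurs only if $d=k=0$ and the bubble is attached to a constant strip. In that case, we get the usual equation~\cite{Oh,CHL}
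\[
D_L(a)^2=\Big(\sum_i\sigma_iT^{\ell_i}-w(L)\Big)\cdot\id,
\]
which fixes our sign conventions for $\sigma_i$ and $w(L)$.

In all other cases the boundary has three kinds of points. Breaking of the strip gives a product of two cochains. The face $s_j=s_{j+1}$ gives the $j$th term of $\delta$. Collision of punctures, or breaking at a puncture, gives a term involving an operation $\mathfrak m_l$. For signs, regard the points $(s_j,0)$ as further inputs of degree zero and orient the parameter spaces as in~\cite{Se}. The resulting relations are those of an $A_\infty$ bimodule, where the product of two adjacent new inputs is given by omitting $a_j$. After the usual change of signs depending on $k$ and the parities, they become equation~\eqref{eq:mc} for $d=0$ and the $A_\infty$ functor equations for $d\ge1$. Weights add under breaking, and the weight of each component at $a_0$ is bounded below. So, the truncations $\Phi^d_R$ satisfy these equations up to errors whose norms tend to infinity with $R$.
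\end{proof}

\begin{lm}\label{lm:unit}
If $|H_{L,L}|\le\ve$, then $\Phi^1(e_L)-\id$ has a primitive of norm at least $-C\ve$.
\end{lm}
\begin{proof}
Glue the disk that defines $e_L$ to the puncture. This gives strips with one marked point on the upper boundary and a Hamiltonian term supported near that point. Deform these data, consistently for all tuples, to the data pulled back by forgetting the marked point, scaling the Hamiltonian term to zero. Estimate~\eqref{eq:curv} and Lemma~\ref{lm:bounds} hold throughout the deformation. For the pulled back data, the only rigid solutions are the constant strips with $k=0$, which give $\id$. Counting the rigid solutions in the deformation as in~\eqref{eq:phi} gives the primitive.
\end{proof}

\section{Full faithfulness}\label{sec:ff}
The goal of this section is to finish the proof of Theorem~\ref{tm:main}. We first show that for small $\lambda$ the complex $\mQ^\lambda$ splits locally according to paths in the fibers. We then show that the summands of non-critical paths carry almost no cohomology, and compute the contribution of each intersection point of a standard pair.

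\subsection{Short strips}
Let $L$ be an object and let $\zeta_0\in\trio$. Let $0<\kappa<1/10$ be so small that the closed $\kappa$-balls about the points $y\in L\cap X_{\zeta_0}$ are disjoint, lie in $\Xo$, and each meet $L$ inside a disk embedded in $L\cap\Xo$.

\begin{lm}\label{lm:short}
There are a convex neighborhood $V$ of $\zeta_0$ and constants $r_0,\hbar>0$ with the following property. Every solution with $d=0$, for a tuple in $V$ of length at most $r_0$, either has energy greater than $\hbar$, or has energy less than $\hbar/3$ and lies in one of the $\kappa$-balls.
\end{lm}
\begin{proof}
Consider a sequence of solutions whose energies tend to zero, for tuples that converge to $\zeta_0$ and whose lengths tend to zero. The paths $\zeta(s)$ converge to $\zeta_0$ uniformly with all derivatives, and the almost complex structures are bounded in $C^3$. So, any sequence of translates of the solutions has a subsequence that converges on compact sets to a constant in $L\cap X_{\zeta_0}$. Hence the solutions eventually lie in the union of the balls and, being connected, in one of them. This gives $V,r_0,\hbar$ such that solutions of energy at most $\hbar$ lie in a ball.

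For a solution in the ball about $y$, apply Stokes' theorem with the primitive $-\langle\theta-\theta_y,d\zeta\rangle$ of $\omega$. The lower boundary contributes at most $\kappa r_0$. The upper boundary contributes the difference of the values of a fixed smooth function at $p$ and $q$. These points tend to $y$ as $V$ shrinks. So, after shrinking $V$ and $r_0$, the energy is less than $\hbar/3$.
\end{proof}

We call solutions of the second kind \textbf{short}, and we assume that Lemma~\ref{lm:bounds} holds on $V$. Over $V$, the family $M_L$ is the disjoint union of the families $M_y$ of points in the ball about $y$. Let $D_y$ count the rigid short solutions in this ball. It is defined on all tuples in $V$ of length at most $r_0$, is normalized, and has bounded degrees and slopes. The energy gap shows that shortness is constant on the components of each moduli space, and that a broken strip is a limit of short solutions exactly when its components are short. No bubbles lie in a ball. Therefore,
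\[
\delta D_y+D_y^2=0.
\]
For a short solution we have $|\gamma_j(u)|\le2\kappa$, so~\eqref{eq:weight} gives
\begin{equation}\label{eq:short}
f_u(\zeta)\ge-2\kappa\big(|\zeta-a_0|+|\ba|\big).
\end{equation}
As in the proof of Lemma~\ref{lm:converge}, the contribution of the other solutions to $D_L$ has $\nu_\zeta\ge\hbar$ for $\zeta\in V$. So, it acts as zero on $\mQ^\lambda$ for $\lambda\le\hbar$.

Apply this to two objects $L,L'$, with common constants. A \textbf{path} over $\zeta_0$ is a triple $\pi=(y,y',\gamma)$ with
\[
y\in L\cap X_{\zeta_0},\qquad y'\in L'\cap X_{\zeta_0},\qquad\gamma\in\theta_y-\theta_{y'}+\Z^n.
\]
Let $\mC_\pi\subset\mC(M_L,M_{L'})|_V$ consist of the cochains whose monomials go from $M_y$ to $M_{y'}$ and have slope within $2\kappa$ of $\gamma$. Composition with $D_y$ and $D_{y'}$ preserves this condition. Hence, for $\lambda\le\hbar$, we have a splitting of complexes of sheaves
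\begin{equation}\label{eq:split}
\mQ^\lambda|_V=\bigoplus_\pi\mQ^\lambda_\pi.
\end{equation}

\subsection{Propagation}
Fix a small $\eta>0$ and write $P=\tri_\eta$. Suppose $\zeta_0\in P$, and shrink $V$ so that within $V$ the polytope $P$ coincides with its tangent cone at $\zeta_0$. For $c>0$, call a path $(y,y',\gamma)$ over $\zeta_0$ \textbf{$c$-regular} if this cone contains a unit vector $\xi$ with $\langle\gamma,\xi\rangle\le-c$.

\begin{lm}\label{lm:propagate}
There is a universal constant $C_*$ with the following property. Let $\pi$ be a $c$-regular path. Let $z\in P$ and $\rho<r_0/10$ be such that the closed ball of radius $2\rho$ about $z$ lies in $V$. If $\lambda\le\min\{c\rho,\hbar\}$, then $T^{C_*\kappa\rho}$ times the restriction map
\[
H^*(P(z,2\rho);\mQ^\lambda_\pi)\longrightarrow H^*(P(z,\rho);\mQ^\lambda_\pi)
\]
vanishes.
\end{lm}
\begin{proof}
Write $P_1=P(z,\rho)$ and $P_2=P(z,2\rho)$, and choose $b\in A\cap P_2$. Let $G$ be spanned by the monomials from $(M_y)_b$ to $(M_{y'})_b$ with slope within $2\kappa$ of $\gamma$. Give $G$ the differential defined by $D_y(b)$ and $D_{y'}(b)$. To a monomial of weight $f$, attach the new weight
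\[
\zeta\longmapsto f(b)+\langle\gamma,\zeta-b\rangle.
\]
On $P_2$ it differs from $f$ by at most $8\kappa\rho$. The differential of $G$ respects the new weights, because the weight at $b$ of a strip with boundary on $X_b$ is its area.

Let $m_i=\min_{P_i}\langle\gamma,\cdot-b\rangle$. By Lemma~\ref{lm:constant}, the cohomology of $F^0\mC(G)/F^\lambda\mC(G)$ on $P_i$ is computed by the subquotient of $G$ spanned by the monomials with $0<f(b)+m_i\le\lambda$. Since $P_1+\rho\xi\subset P_2$, we have $m_1\ge m_2+c\rho\ge m_2+\lambda$. So, for this model the restriction from $P_2$ to $P_1$ is zero on cohomology.

Lemma~\ref{lm:trivial}, applied to $D_y$ and $D_{y'}$, gives chain maps of sheaves on $P_2$,
\[
\mC_\pi\to\mC(G),\quad\varphi\mapsto\psi_{y'}\,\varphi\,\psi'_y,\qquad\qquad\mC(G)\to\mC_\pi,\quad\varphi\mapsto\psi'_{y'}\,\varphi\,\psi_y.
\]
Their composition is $\varphi\mapsto(\id-d\chi_{y'})\varphi(\id-d\chi_y)$, which is homotopic to the identity. The diameter of $P_2$ is at most $4\rho$. So by~\eqref{eq:short}, the cochains $\psi,\psi',\chi$ have $\nu_\zeta\ge-24\kappa\rho$ for $\zeta\in P_2$. Thus, both maps and the homotopy lower valuations by at most a universal multiple of $\kappa\rho$. It follows that for a universal $C_*$, multiplication by $T^{C_*\kappa\rho}$ on $\mQ_\pi^\lambda|_{P_2}$ is homotopic to a map that factors through $F^0\mC(G)/F^\lambda\mC(G)$. All these maps commute with restriction, which proves the lemma.
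\end{proof}

\subsection{Intersection points}
Now let $(L,L')$ be a standard pair with $H_{L,L'}=0$, and let $x\in L\cap L'$. Near $x$, the Lagrangians are the graphs $\theta=dh$ and $\theta=dh'$, where
\[
h=\langle\theta_x,\zeta-\zeta_x\rangle+\tfrac12g_x,\qquad h'=\langle\theta_x,\zeta-\zeta_x\rangle-\tfrac12g_x,\qquad g_x=|\zeta-\zeta_x|^2.
\]
Let $j_ah$ denote the affine function tangent to $h$ at $a$. Apply Lemma~\ref{lm:short} at $\zeta_x$, with $\kappa$ so small that the description by graphs is valid in the ball about $x$. We may assume that the resulting neighborhoods are disjoint balls $V_x=\{g_x<4t_0\}$, for a common $t_0>0$.

Consider the path $\pi_x=(x,x,0)$. On a tuple $\ba$, the monomials of $\mC_{\pi_x}$ have weights
\begin{equation}\label{eq:tau}
\tau+j_{a_k}h-j_{a_0}h',\qquad\tau\in\R.
\end{equation}
Let $\mQ_x^\lambda\subset\mQ^\lambda_{\pi_x}$ be the part spanned by the monomials with $\tau>-2t_0$.

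\begin{lm}\label{lm:critical}
For all sufficiently small $\lambda$, there is a splitting of complexes of sheaves on $\trio$,
\[
\mQ^\lambda=\mQ^\lambda_{\mathrm{reg}}\oplus\bigoplus_{x\in L\cap L'}\mQ_x^\lambda,
\]
where $\mQ_x^\lambda$ has compact support in $V_x$ and equals $\mQ^\lambda_{\pi_x}$ on $\{g_x<2t_0\}$. If $P$ contains $V_x$, then taking the germ at $\zeta_x$ of the component of degree zero gives an isomorphism
\[
H^*(P;\mQ^\lambda_x)\cong\Lambda_+/T^\lambda\Lambda_+.
\]
\end{lm}
\begin{proof}
In the ball about $x$, the Lagrangian $L$ is transverse to all the fibers, so short solutions have index zero. Hence only those with $k=1$ are rigid. By Stokes' theorem, their weight for the tuple $(a,b)$ is $j_bh-j_ah$. Let $n(a,b)\in\kk$ be their count. The equation $\delta D_x+D_x^2=0$ and normalization say that $n(a,b)n(b,b')=n(a,b')$ and $n(a,a)=1$. So, after shrinking $t_0$ and rescaling the generators by units, we have $n=1$. The same applies to $L'$.

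It follows that the differential on $\mC_{\pi_x}$ preserves the number $\tau$ in~\eqref{eq:tau}, and is the Alexander-Spanier coboundary. As the tuple shrinks to $\zeta$, the value of~\eqref{eq:tau} at $\zeta$ tends to $\tau+g_x(\zeta)$. Thus $\mC_{\pi_x}=\mC(G)$ as filtered complexes, where $G$ has basis $\{T^\tau\}$ with the convex weights $\tau+g_x$.

For $\lambda<t_0$, the summand with $\tau>-2t_0$ is supported in the closed ball $\{g_x\le3t_0\}$. So, the projection onto it extends by zero to all of $\trio$. The summand with $\tau\le-2t_0$ vanishes where $g_x<2t_0$. This gives the splitting. The last claim is Lemma~\ref{lm:constant} for the closed ball, since $g_x$ attains its minimum value $0$ at $\zeta_x$.
\end{proof}

\begin{lm}\label{lm:triangle}
Suppose $P$ contains all the $V_x$. For all sufficiently small $\lambda$, the map
\[
CF(L,L')_{>0}/CF(L,L')_{>\lambda}\longrightarrow\bigoplus_x\Gamma(P;\mQ_x^\lambda)
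\]
induced by $\Phi^1$ is a quasi-isomorphism.
\end{lm}
\begin{proof}
For small $\lambda$, the source is $\bigoplus_x(\Lambda_+/T^\lambda\Lambda_+)x$ with zero differential. By Lemma~\ref{lm:critical}, the matrix entry of the induced map from $x'$ to $x$ is determined by the solutions with $d=1$, $k=0$ and input $x'$, over points $a$ arbitrarily close to $\zeta_x$, for which $p$ and $q$ lie on the sheets through $x$ and the energy is at most $2\lambda$. Recall that the perturbation data for $k=0$ do not depend on $a$.

Consider a sequence of such triangles with $a\to\zeta_x$ and energy tending to zero. The pairwise intersections of $L$, $L'$ and $X_{\zeta_x}$ are finite. So, as in Lemma~\ref{lm:short}, the triangles converge uniformly to the constant map at $x$. In particular $x'=x$. The three Lagrangians are pairwise transverse at $x$, so exponential decay on the ends gives convergence in $W^{1,p}$.

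The linearized operator at the constant map is a Cauchy-Riemann operator on functions with values in $T_xX$, with boundary values in three linear Lagrangian subspaces. An element of its kernel has zero area by Stokes' theorem, and hence vanishes. The boundary condition is the sum of $n$ copies of the one for the triangle in the plane $\zeta+i\theta$ with sides on $\{\zeta=1\}$, $\{\theta=\zeta\}$ and $\{\theta=-\zeta\}$. In this order the sides run counterclockwise around a convex triangle, so the index is zero. Thus, the operator is invertible.

By the implicit function theorem, for small $\lambda$ and for $a$ close to $\zeta_x$ there is exactly one triangle of the above kind when $x'=x$, and there is none otherwise. By Stokes' theorem its weight is $j_ah-j_ah'$, which is~\eqref{eq:tau} with $\tau=0$. So, the matrix is diagonal with entries in $\kk^\times$.
\end{proof}

\subsection{The boundary of the polytope}
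We keep the standard pair $(L,L')$. Call a path $(y,y',\gamma)$ over $\zeta$ \textbf{central} if, for some $x\in L\cap L'$, we have $g_x(\zeta)<t_0$, the points $y,y'$ lie on the sheets through $x$, and $\gamma=2(\zeta-\zeta_x)$.

\begin{lm}\label{lm:regular}
For every sufficiently small $\eta$, there is $c>0$ such that all non-central paths over points of $P=\tri_\eta$ are $c$-regular.
\end{lm}
\begin{proof}
For a nonempty set $I$ of facets, let $\mathbb T_I$ be the subtorus generated by the $v_i$ with $i\in I$. We claim that for small $\eta$, no points $y\in L$ and $y'\in L'$ with $\ell_i(\zeta_y)=\eta$ for all $i\in I$ lie in the same $\mathbb T_I$-orbit. Otherwise, let $\eta\to0$ and pass to a subsequence with $I$ fixed. The limit of $y$ is fixed by $\mathbb T_I$, so it equals the limit of $y'$. This gives a point of $L\cap L'$ outside $\Xo$, which is impossible.

Fix such an $\eta$. For $\zeta\in P$, let $I(\zeta)=\{i\mid\ell_i(\zeta)=\eta\}$. The dual of the tangent cone at $\zeta$ is $\sum_{i\in I(\zeta)}\R_{\ge0}v_i$. A path is $c$-regular if $\gamma$ has distance at least $c$ from this dual cone. Suppose there is a sequence of non-central paths for which this distance tends to zero. We may assume that $I=I(\zeta)$ is fixed and that $y$ and $y'$ converge. If $I$ is nonempty, the limits lie in one $\mathbb T_I$-orbit, contrary to the claim. If $I$ is empty, then $\gamma\to0$, so $y$ and $y'$ converge to a point $x\in L\cap L'$. But then the paths are eventually central.
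\end{proof}

\begin{prop}\label{prop:standard}
For a standard pair with $H_{L,L'}=0$, the map $\Phi^1$ is a normed quasi-isomorphism.
\end{prop}
\begin{proof}
Fix $\eta$ so small that Lemma~\ref{lm:regular} holds and $P=\tri_\eta$ contains all the $V_x$. Let $c$ be the constant of that lemma. Choose $\kappa$ such that
\[
N4^NC_*\kappa\le c/2,
\]
where $N$ and $C_*$ are the constants of Lemmas~\ref{lm:cover} and~\ref{lm:propagate}.

Around each $\zeta_0\in P$, form the splitting~\eqref{eq:split} using balls of radius at most $\kappa$. If $g_x(\zeta_0)<t_0$ for some $x$, take $V$ inside $\{g_x<2t_0\}$. There $\mQ^\lambda_{\mathrm{reg}}$ is the sum of the $\mQ^\lambda_\pi$ for the non-central paths. At any other point, all paths are non-central, and $\mQ^\lambda_{\mathrm{reg}}$ is a direct summand of $\bigoplus_\pi\mQ_\pi^\lambda$. In both cases, the conclusion of Lemma~\ref{lm:propagate} holds for $\mQ^\lambda_{\mathrm{reg}}$ on $V$.

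Finitely many of these neighborhoods cover $P$. So, for all sufficiently small $r$ and for $\lambda=cr$, the complex $\mQ^\lambda_{\mathrm{reg}}$ satisfies the hypothesis of Lemma~\ref{lm:cover} with $\ve=4^NC_*\kappa r$. Therefore, $T^{\lambda/2}$ annihilates $H^*(P;\mQ^\lambda_{\mathrm{reg}})$.

Let $Q_\eta$ be the cone of $CF(L,L')_{>0}\to\mathbf B(P)$. By Lemmas~\ref{lm:critical} and~\ref{lm:triangle},
\[
H^*(Q_\eta/T^\lambda Q_\eta)\cong H^*(P;\mQ^\lambda_{\mathrm{reg}}).
\]
By Lemma~\ref{lm:window}, the element $T^{\lambda/2}$ annihilates $H^*(Q_\eta)$. Since $\lambda$ is arbitrarily small, the proposition follows from Lemma~\ref{lm:criterion}.
\end{proof}

\subsection{Arbitrary pairs}

\begin{proof}[Proof of Theorem~\ref{tm:main}]
The functor is given by Proposition~\ref{prop:functor}. It is cohomologically unital by Lemma~\ref{lm:unit}, and part~\ref{it:higher} is Lemma~\ref{lm:converge}.

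To prove part~\ref{it:approx}, let $\ve>0$ satisfy $|H_{L,L'}|\le\ve$. The objects $M_L,M_{L'}$ and the map $\Phi^1$ on $CF(L,L')$ depend only on the data for the sequences $(L)$, $(L')$ and $(L,L')$. Keep these data, and regard $L$ and $L'$ as distinct objects even if they coincide. Adjoin the standard pair $(L_1,L_1')$ of Lemma~\ref{lm:standard}. Choose all the other data for these four objects afresh, with $H_{L_1,L_1'}=0$ and with the other Hamiltonians generic and bounded by $\ve$. Then $A$ is generic for the new category too.

Let $\alpha\in CF(L_1,L)$ and $\alpha'\in CF(L',L_1')$ be continuation cocycles, and consider the square
\[
\begin{array}{ccc}
CF(L,L')&\xrightarrow{\ \Phi^1\ }&\Hom(M_L,M_{L'})\\[2pt]
\downarrow&&\downarrow\\[2pt]
CF(L_1,L_1')&\xrightarrow{\ \Phi^1\ }&\Hom(M_{L_1},M_{L_1'}).
\end{array}
\]
The left map is multiplication by $\alpha$ and $\alpha'$, and the right map is multiplication by $\Phi^1(\alpha)$ and $\Phi^1(\alpha')$. The square commutes up to a homotopy built from $\Phi^2$. By Section~\ref{ssec:floer} and Lemma~\ref{lm:unit}, the reverse continuation cocycles give homotopy inverses of both vertical maps. Every map and homotopy here is a bounded composite of operations with at most three inputs, and so has norm at least $-C\ve$ for a universal $C$. The bottom map is a normed quasi-isomorphism by Proposition~\ref{prop:standard}. Multiply all the maps by $T^{C\ve}$ and pass to the cohomology of the subcomplexes of positive norm. A diagram chase shows that the top map is a $C\ve$-quasi-isomorphism, with a larger universal $C$.

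If $H_{L,L'}=0$, this holds for every $\ve>0$, and Lemma~\ref{lm:limit} gives part~\ref{it:exact}. Full faithfulness follows from part~\ref{it:approx} by inverting $T$.
\end{proof}

Suppose $\kk$ is a field. A finite free complex over $\Lambda_0$ whose differential vanishes modulo $\Lambda_+$ is a sum of copies of $\Lambda_0$ and of complexes $T^b:\Lambda_0\to\Lambda_0$ with $b>0$. The list of summands, with their parities, is its barcode. We use the stability of barcodes~\cite{UZ} in the following form. If the associated normed complexes of two such complexes are joined for every $\ve>0$ by a chain of $\ve$-quasi-isomorphisms of bounded length, then the two complexes are isomorphic.

\begin{proof}[Proof of Corollary~\ref{crl:dist}]
The objects $M_L$ and $M_{L'}$ do not depend on the Hamiltonians, so we may take all of these to be bounded by a small $\ve$. By Theorem~\ref{tm:main} and Lemma~\ref{lm:unit}, cocycles and primitives can be transported along $\Phi^1$ in either direction, compatibly with products and units, at the cost of $C\ve$ in norm. Hence the two distances differ by at most a multiple of $\ve$, and we let $\ve\to0$.

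Suppose $\kk$ is a field and $\dist(L,L')=0$. For any brane $L''$ with potential $w$ that is transverse to $L$ and $L'$, stability shows that $CF(L'',L)_{\ge0}\cong CF(L'',L')_{\ge0}$. So, $L''$ meets $L$ and $L'$ in the same number of points. If $L\ne L'$, take $L''$ to be the graph over $L$ of the differential of a small generic function that has a critical point outside $L'$. Creating a pair of critical points near that point changes the number of intersections with $L$ and not the number with $L'$. This is a contradiction.
\end{proof}

\section{The real locus}\label{sec:real}
In this section we compute the mirror of $L=X^\R$. This Lagrangian is monotone, as one sees by doubling disks. It meets each fiber $X_\zeta$ transversally, in the two-torsion points. The description of the strips by reflection follows Alston and Amorim~\cite{AA}, and for projective space the resulting factorization without norms appears in~\cite{CHL}. We need to extend the description to moving fibers.

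\subsection{Holomorphic strips}

\begin{lm}\label{lm:reflect}
For $J=J_0$ and $d=0$, all solutions $u$ with upper boundary on $X^\R$ are regular. For each of them there are integers $n_i\ge0$ such that
\[
f_u=\tfrac12\sum_in_i\ell_i,\qquad\ind(u)=\sum_in_i.
\]
\end{lm}
\begin{proof}
Reflect $u$ across $t=1$. Since $\zeta(s)$ is constant near the ends, the result extends to a holomorphic disk $\tilde u$ with boundary in $\Xo$. Let $n_i\geq 0$ be its intersection number with the $i$th toric divisor $Y_i$. These numbers determine the class of $\tilde u$ in $H_2(X,\Xo)$, so its weight is $\sum n_i\ell_i$. By symmetry, this equals $2f_u$.

The Euler sequence of $X$ gives a surjection $\bigoplus_i\mathcal O(Y_i)\to TX$ with trivial kernel, which takes the canonical section of $\mathcal O(Y_i)$ to the generator of the circle action of $v_i$. The real spans of the canonical sections map onto the tangent spaces of the fibers. They give boundary conditions of Maslov index $2n_i\ge0$ for the bundles $\tilde u^*\mathcal O(Y_i)$. So, the linearized operator of $\tilde u$ is surjective. The operator of $u$ is its conjugation invariant part, and is therefore surjective too. The kernel for the $i$th line bundle has dimension $2n_i+1$. Conjugation acts by $-1$ on the generators of the torus action, so the invariant part of this kernel has dimension $n_i$, and the trivial subbundle contributes nothing.
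\end{proof}

\subsection{The Dirac factorization}

\begin{proof}[Proof of Theorem~\ref{tm:real}]
A disk on $X^\R$ through a point of $\Xo$ doubles to a sphere on which $TX$ is generically generated by global sections, so it is regular. Also, such spheres have Chern number at least two. Together with Lemma~\ref{lm:reflect}, this shows that we may use $J=J_0$ for all the data with $d=0$.

A rigid solution has $\sum n_i=1-k$, so $k\le1$. For $k=1$ the weight is zero, so $D_L(a,b)$ is a diagonal matrix with entries in $\Z$. By~\eqref{eq:mc} and normalization, these entries are signs and satisfy the cocycle condition. Since $\trio$ is convex, we can change the signs of the generators so that $D_L(a,b)=\id$. Then~\eqref{eq:mc} shows that $D_L(a)$ is independent of $a$. Thus, $M_L$ is a constant object.

For $k=0$, the rigid solutions are the halves of the conjugation invariant disks of Maslov index two. The $i$th disk through a two-torsion point $q$ is invariant, and $X^\R$ cuts it along a diameter from $q$ to $q+v_i/2$. Exactly one of its halves has input $q$. Hence $D_L(a)=\sum_ie_i$, where $e_i$ sends $q$ to $q+v_i/2$ by a monomial of weight $\ell_i/2$ with coefficient $\pm1$.

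It remains to check~\eqref{eq:cliff}. Since each $e_i$ is odd, every integral relation among the $v_i$ has an even sum of coefficients. Suppose the facets $i$ and $j$ are disjoint, and write $v_i+v_j=\sum c_lv_l$ with integers $c_l>0$ in the cone of the fan containing it. The function $\ell_i+\ell_j-\sum c_l\ell_l$ is the constant $2-\sum c_l$. Evaluating on the face where the $\ell_l$ vanish shows that this constant is positive. It is also even, so $v_i+v_j=0$ and $\ell_i+\ell_j=2$. If instead the facets meet or coincide, then $\ell_i+\ell_j$ vanishes on $\tri$ exactly along their intersection, and so determines the set $\{i,j\}$.

Therefore, comparing monomials in $(\sum e_i)^2=W-w$ gives $e_i^2=\sigma_iT^{\ell_i}$, and $e_ie_j=-e_je_i$ for $i\ne j$ unless $v_i+v_j=0$. In the remaining case, $e_ie_j$ is diagonal with entries $\pm T$. So $(e_ie_j)^2=T^2$, while $(e_ie_j)(e_je_i)=\sigma_i\sigma_jT^2$. This proves~\eqref{eq:cliff}.

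Finally, the torus action preserves $J_0$, the fibers and the weights of strips. Translation by $\theta$ adds $\theta$ to each $\theta_p$, so it replaces $M_\tri$ with $M_\tri(\theta)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{crl:real}]
The complex $\End(M_\tri)_0$ is a finitely generated module over $S_{\ge0}/S_{>0}$, which is the Stanley-Reisner ring of the fan. As in the proof of Theorem~\ref{tm:const}, its cohomology is annihilated by the elements $\partial_\xi W$. The quotient of the Stanley-Reisner ring by these elements is $H^*(X;\kk)$. So, $H^*(\End(M_\tri)_0)$ has finite dimension.

The vertices of $\tri$ are integral. Hence, in the basis of monomials of norm zero, the differential of $\End(M_\tri)_{\ge0}$ has entries in $\kk[T^{1/2}]$. By the homological perturbation lemma, $\End(M_\tri)_{\ge0}$ is homotopy equivalent to a complex $H^*(\End(M_\tri)_0)\otimes\Lambda_0$ whose differential vanishes modulo $\Lambda_+$. In the same way, the pearl complex of $X^\R$, which defines $HF^*(X^\R,X^\R;\Lambda_0)$, is homotopy equivalent to such a complex on $H^*(X^\R;\kk)\otimes\Lambda_0$; see~\cite{BC}.

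If $|H_{L,L}|\le\ve$, then the PSS map~\cite{BC,Za} from the pearl complex to $CF(L,L)$ is a $C\ve$-quasi-isomorphism, by~\eqref{eq:curv}. Combining this with Theorems~\ref{tm:const},~\ref{tm:main} and~\ref{tm:real}, and letting $\ve\to0$, stability of barcodes shows that the two finite complexes are isomorphic. Taking cohomology gives the first isomorphism, and reducing modulo $\Lambda_+$ gives the second.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab1}
M.~Abouzaid, \emph{Family Floer cohomology and mirror symmetry}, Proceedings of the International Congress of Mathematicians (Seoul, 2014), Vol.~II, arXiv:1404.2659.

\bibitem{Ab2}
M.~Abouzaid, \emph{The family Floer functor is faithful}, J. Eur. Math. Soc. \textbf{19} (2017).

\bibitem{Ab3}
M.~Abouzaid, \emph{Homological mirror symmetry without correction}, J. Amer. Math. Soc. \textbf{34} (2021).

\bibitem{AFOOO}
M.~Abouzaid, K.~Fukaya, Y.-G.~Oh, H.~Ohta, and K.~Ono, \emph{Quantum cohomology and split generation in Lagrangian Floer theory}, 2026, arXiv:2606.12257.

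\bibitem{AA}
G.~Alston and L.~Amorim, \emph{Floer cohomology of torus fibers and real Lagrangians in Fano toric manifolds}, Int. Math. Res. Not. (2012), arXiv:1003.3651.

\bibitem{ABC}
G.~Ambrosioni, P.~Biran, and O.~Cornea, \emph{Approximability for Lagrangian submanifolds}, 2026, arXiv:2601.12506.

\bibitem{BC}
P.~Biran and O.~Cornea, \emph{Rigidity and uniruling for Lagrangian submanifolds}, Geom. Topol. \textbf{13} (2009).

\bibitem{BCS}
P.~Biran, O.~Cornea, and E.~Shelukhin, \emph{Lagrangian shadows and triangulated categories}, Ast\'erisque \textbf{426} (2021).

\bibitem{BCZ}
P.~Biran, O.~Cornea, and J.~Zhang, \emph{Triangulation, persistence, and Fukaya categories}, 2023, arXiv:2304.01785.

\bibitem{Br}
G.~E. Bredon, \emph{Sheaf theory}, second ed., Graduate Texts in Mathematics, vol.~170, Springer, 1997.

\bibitem{CHL}
C.-H. Cho, H.~Hong, and S.-C. Lau, \emph{Localized mirror functor constructed from a Lagrangian torus}, J. Geom. Phys. \textbf{136} (2019), 284--320.

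\bibitem{CO}
C.-H. Cho and Y.-G. Oh, \emph{Floer cohomology and disc instantons of Lagrangian torus fibers in Fano toric manifolds}, Asian J. Math. \textbf{10} (2006).

\bibitem{EL}
J.~D. Evans and Y.~Lekili, \emph{Generating the Fukaya categories of Hamiltonian $G$-manifolds}, J. Amer. Math. Soc. \textbf{32} (2019).

\bibitem{Fu}
K.~Fukaya, \emph{Floer homology for families---a progress report}, Integrable systems, topology, and physics, Contemp. Math., vol.~309, Amer. Math. Soc., 2002.

\bibitem{FOOO}
K.~Fukaya, Y.-G. Oh, H.~Ohta, and K.~Ono, \emph{Lagrangian intersection Floer theory: anomaly and obstruction}, AMS/IP Studies in Advanced Mathematics, vol.~46, 2009.

\bibitem{KS}
M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Grundlehren der mathematischen Wissenschaften, vol.~292, Springer, 1990.

\bibitem{KZ}
T.~Kuwagaki and B.~Zhang, \emph{Almost mathematics, persistence module, and Tamarkin category}, 2025, arXiv:2503.15933.

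\bibitem{OTT}
N.~R. O'Brian, D.~Toledo, and Y.~L.~L. Tong, \emph{The trace map and characteristic classes for coherent sheaves}, Amer. J. Math. \textbf{103} (1981).

\bibitem{Oh}
Y.-G. Oh, \emph{Floer cohomology of Lagrangian intersections and pseudo-holomorphic disks.~I}, Comm. Pure Appl. Math. \textbf{46} (1993); addendum, \textbf{48} (1995).

\bibitem{Se}
P.~Seidel, \emph{Fukaya categories and Picard-Lefschetz theory}, Zurich Lectures in Advanced Mathematics, European Mathematical Society, 2008.

\bibitem{SS}
M.~Sela and J.~P. Solomon, \emph{Numerical invariants of normed matrix factorizations}, 2024, arXiv:2412.04437.

\bibitem{Sh}
N.~Sheridan, \emph{On the Fukaya category of a Fano hypersurface in projective space}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{124} (2016).

\bibitem{Ta}
D.~Tamarkin, \emph{Microlocal condition for non-displaceability}, 2008, arXiv:0809.1584.

\bibitem{To}
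J.-C. Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables}, Ergebnisse der Mathematik und ihrer Grenzgebiete, vol.~71, Springer, 1972.

\bibitem{UZ}
M.~Usher and J.~Zhang, \emph{Persistent homology and Floer-Novikov theory}, Geom. Topol. \textbf{20} (2016).

\bibitem{Za}
F.~Zapolsky, \emph{The Lagrangian Floer-quantum-PSS package and canonical orientations in Floer theory}, 2015, arXiv:1507.02253.

\end{thebibliography}

\end{document}
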